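\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{K3 surfaces with non-symplectic automorphisms:\\ the exceptional parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
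\maketitle

\begin{abstract}
We study complex K3 surfaces with an automorphism of order $m\geq 3$ which is trivial on the N\'eron-Severi group, in the case where the transcendental lattice has rank $2\phi(m)$. For $2$-powers $m$, Sch\"utt showed that they are the general members of four one-parameter families. We determine exactly which members occur and when two of them are isomorphic, and we do so for every $m$. We describe the Galois action on the excluded parameters and list the rational ones. For $m=8$ these are $\pm2$ and $\pm 94/49$, and for $m=16$ only $\pm 2$. We also treat reduction to positive characteristic.
\end{abstract}

\section{Introduction}

Let $X$ be a complex algebraic K3 surface with an automorphism $\eta$ of order $m$ which fixes every class in $\NS(X)$. The rank of the transcendental lattice $T(X)$ is a multiple of $\phi(m)$. The surfaces of rank $\phi(m)$ are isolated and were found by Vorontsov and Kond\=o. Sch\"utt \cite[Theorem~1]{Sch} treated the next rank $2\phi(m)$ when $m$ is a power of $2$. Besides one surface for $m=2$, he obtained four families with a parameter $\lambda$ and showed that a general member has the required rank. The parameters to be discarded are dense in $\C$, and for $m=8,16$ they were left undetermined. We make this classification exact, and we drop the assumption that $m$ is a $2$-power.

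Consider the following elliptic K3 surfaces $X_\lambda$, $\lambda\in\C$. The number in the label of a row is $m$, and Sch\"utt's families are 4a, 4b, 8 and 16. We write $j_\lambda=256(\lambda^2-3)^3/(\lambda^2-4)$.
$$
\begin{array}{c|l|c|c}
\hline
\text{row} & \text{equation of } X_\lambda & J(\lambda) & (2,q,n)\\
\hline\hline
3\text a & y^2=x^3+t^5(t^2+\lambda t+1) & \lambda^2 & (2,3,\infty)\\
3\text b & y^2=x^3+t^4(t^2+\lambda t+1)^2 & \lambda^2 & (2,6,\infty)\\
4\text a & y^2=x^3-3\lambda t^4x+t^5+t^7 & \lambda^3 & (2,3,\infty)\\
4\text b & y^2=x^3+tx^2+\lambda t^4x+t^7 & \lambda^2 & (2,4,\infty)\\
5 & y^2=x^3+\lambda tx^2+t^2x+t^8 & j_\lambda & (2,3,10)\\
7\text a & y^2=x^3+\lambda x^2+x+t^7 & j_\lambda & (2,3,7)\\
7\text b & y^2=x^3+\lambda tx^2+t^2x+t^{10} & j_\lambda & (2,3,14)\\
8 & y^2=x^3+\lambda tx^2+t^2x+t^7 & j_\lambda & (2,3,8)\\
9\text a & y^2=x^3+t(t^6+\lambda t^3+1) & \lambda^2 & (2,3,9)\\
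9\text b & y^2=x^3+t^2(t^6+\lambda t^3+1) & \lambda^2 & (2,3,18)\\
11\text a & y^2=x^3+\lambda x^2+x+t^{11} & j_\lambda & (2,3,11)\\
16 & y^2=x^3+\lambda tx^2+t^2x+t^{11} & j_\lambda & (2,3,16)\\
\hline
\end{array}
$$

The last column is the type of a triangle group $\Delta$ acting on a domain $\D\subset\C$. For $n=\infty$, let $\D$ be the upper half plane, and let $\Delta$ be generated by $\Gamma_0(N)$ and $z\mapsto -1/(Nz)$, where $N=1,2,3$ for $q=3,4,6$ respectively. For finite $n$, put $\epsilon=2\cos(2\pi/n)-1$ and $\D=\{\epsilon|z|^2<1\}$, and let $\Delta$ be generated by
\begin{equation}\label{eq:gen}
z\mapsto e^{2\pi i/n}z,\qquad z\mapsto \frac{1-z}{1-\epsilon z}.
\end{equation}
Let $\JJ:\D\to\PP^1$ be the Hauptmodul of $\Delta$ whose values at the vertices of orders $(2,q,n)$ are $(0,4,\infty)$, $(1,0,\infty)$ or $(1728,0,\infty)$, according as $J=\lambda^2$, $\lambda^3$ or $j_\lambda$. With $\zeta=e^{2\pi i/m}$ and $K=\Q(\zeta)$, define the \emph{exceptional set} of the row by
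\[
\Sigma=\JJ(\D\cap K)\subset\PP^1(\C).
\]

\begin{Theorem}\label{thm}
\begin{enumerate}[(i)]
\item Let $X$ be a complex algebraic K3 surface with an automorphism $\eta$ of order $m\geq3$ acting trivially on $\NS(X)$, such that $T(X)$ has rank $2\phi(m)$. If $m\equiv 2\bmod 4$, replace $\eta$ by $\eta^2$. Then $X\cong X_\lambda$ for a row of order $m$, or else $m=11$, $\NS(X)=U(11)$, and $X$ has a genus one fibration whose Jacobian is a surface in row 11a.
\item In every row and for every $\lambda\in\C$, the lattice $T(X_\lambda)$ has rank $2\phi(m)$ if and only if $J(\lambda)\notin\Sigma$. In that case $X_\lambda$ has an automorphism of order $m$ acting trivially on $\NS(X_\lambda)$. Otherwise the rank is $\phi(m)$.
\item If $J(\lambda)\notin\Sigma$, then a member $X_{\lambda'}$ of the same row is isomorphic to $X_\lambda$ if and only if $J(\lambda')=J(\lambda)$.
\end{enumerate}
\end{Theorem}

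Here $U(11)$ is the hyperbolic plane $U$ scaled by $11$. The points of $\Sigma$ are algebraic, and Theorem~\ref{thm:gal} gives all their Galois orbits and degrees. In degree one we obtain a complete list.

\begin{Theorem}\label{thm:Q}
The points of $\Sigma$ in $\PP^1(\Q)$ are exactly the following.
$$
\begin{array}{c|l||c|l}
\hline
3\mathrm a & 4,\ -121,\ (506/3)^2 & 7\mathrm b & \infty,\ 1728,\ 2^8\,7^2\\
3\mathrm b & 0,\ 4,\ -50,\ (10/3)^2,\ 18^2,\ 110^2 & 8 & \infty,\ -1633^3/(3\cdot 7^8)\\
4\mathrm a & 1,\ (11/2)^3 & 9\mathrm a & \infty,\ 4,\ 71^2/2^5,\ -107^2/2^{13}\\
4\mathrm b & 4,\ -49/8,\ 14^2,\ 322^2 & 9\mathrm b & \infty,\ 0,\ 4,\ 34^2\\
5 & \infty,\ 1728,\ -29^3/12 & 11\mathrm a & \infty,\ -121\\
7\mathrm a & \infty,\ 7^2\,615^3/13^7,\ -10209^3/(2\cdot13^7) & 16 & \infty\\
\hline
\end{array}
$$
\end{Theorem}

\begin{Corollary}\label{cor}
For $\lambda\in\Q$, the transcendental lattice in Sch\"utt's families has rank $m$ with precisely the following exceptions:
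$$
\begin{array}{c||c|c|c|c}
\hline
\text{row} & 4\mathrm a & 4\mathrm b & 8 & 16\\
\hline
\lambda & 1,\ 11/2 & \pm2,\ \pm14,\ \pm322 & \pm2,\ \pm 94/49 & \pm2\\
\hline
\end{array}
$$
In row 16 there is no further exception with $[\Q(j_\lambda):\Q]\leq 3$, and this bound is sharp.
\end{Corollary}

As another example, let $a,b\in\Q$ with $4a^3+27b^2\neq0$. By row 11a, the elliptic curve $y^2=x^3+ax+b+t^{11}$ has rank zero over $\C(t)$, unless $y^2=x^3+ax+b$ has $j$-invariant $-121$. In that case the rank is ten.

For row 4a, Theorem~\ref{thm}(ii) is already in \cite{Sch}. For row 4b it corrects the criterion given there (Remark~\ref{rem}).

The proofs treat $T(X)$ as a binary hermitian lattice. Section~\ref{s:pre} reviews earlier work and studies these lattices. In section~\ref{s:class} we identify the period maps with triangle functions and deduce Theorem~\ref{thm}. Section~\ref{s:arith} contains the Galois action, the proof of Theorem~\ref{thm:Q}, and the analogue of Theorem~\ref{thm}(ii) in characteristic prime to $6m$.

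\section{Preliminaries}\label{s:pre}

\subsection{Earlier work}

After Vorontsov \cite{Vo}, Kond\=o \cite{Ko} and Sch\"utt \cite{Sch}, the possible N\'eron-Severi lattices were found in all ranks. We refer to Artebani, Sarti and Taki \cite{AST} for prime orders, and to Taki \cite{Ta2,Ta3} and Al Tabbaa, Sarti and Taki \cite{ATST} for prime powers. The surfaces with lattice $U(11)$ go back to Oguiso and Zhang \cite{OZ}. Artebani, Comparin and Vald\'es \cite{ACV} give equations for the very general surfaces with $\phi(m)=8$ or $10$, and Brandhorst and Hofmann \cite{BH} classify finite group actions up to deformation. Thus Theorem~\ref{thm}(i) is known on the level of lattices and general members, and we include a short uniform proof. Our main concern is the individual members of the families.

The periods of such surfaces lie in complex balls (Dolgachev and Kond\=o \cite{DK}). For coverings by products of curves, see Garbagnati and Penegini \cite{GP}. The quotients $\D/\Delta$ are modular or Shimura curves \cite{Tk}, and Theorem~\ref{thm:gal} is a form of Shimura's reciprocity law \cite{Sh}. We derive it directly in terms of $\lambda$. Elkies \cite{El} and Voight \cite{Vg} computed CM points for the types $(2,3,7)$ and $(2,3,9)$, and the numbers for $m=3,4$ come from classical singular moduli. We claim no novelty for these numbers as CM values.

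\subsection{Hermitian lattices}

Let $(X,\eta)$ be as in Theorem~\ref{thm}(i), with $m\not\equiv2\bmod4$. By Nikulin \cite[Theorem~3.1]{Ni}, $\eta^*$ has minimal polynomial $\Phi_m$ on $T(X)$. After changing the generator, it multiplies the holomorphic $2$-form by $\zeta$. It is trivial on the discriminant group $A_{T(X)}\cong A_{\NS(X)}$.

A unimodular $T(X)$ has rank $4$, $12$ or $20$, which forces $m\in\{3,4,7,9,11\}$. If $T(X)$ is not unimodular, then $1-\zeta$ is not a unit, so $m$ is a prime power. Since $\phi(m)\leq 10$, we always have
\[
m\in\{3,4,5,7,8,9,11,16\}.
\]
Let $p$ be the prime dividing $m$. Put $\OO=\Z[\zeta]$, $F=K\cap\mathbb R$, $\varpi=1-\zeta$ and $\pp=\varpi\bar\varpi\OO_F$. Let $\mu$ be the group of roots of unity in $K$; these are the units $u$ with $u\bar u=1$. The only finite prime ramified in $K/F$ is $\pp$. The local conductor is $\pp$ for odd $p$ and $\pp^2$ for $p=2$.

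The field $K$ has class number one, and therefore $F$ has narrow class number one. So ideals of $\OO_F$ have generators with arbitrary signs, and totally positive units are squares. Call an element of $F$ \emph{special} if it is positive at the given embedding and negative at all others. We fix a special unit $d$, and a special generator $f$ of each non-zero ideal $\ff\subset\OO_F$.

\begin{Definition}
A \emph{lattice of type $m$} is an even lattice $T$ of signature $(2,2\phi(m)-2)$ with an isometry of minimal polynomial $\Phi_m$ which is trivial on $A_T$, and whose $\zeta$-eigenspace contains a vector $\omega$ with $\langle\omega,\bar\omega\rangle>0$. We put
\[
\theta=\begin{cases}
1 & \text{if $p$ is odd and $T$ is not unimodular},\\
2 & \text{if $p=2$ and $T$ is unimodular (so $m=4$)},\\
\varpi & \text{otherwise}.
\end{cases}
\]
\end{Definition}

In all three cases
\begin{equation}\label{eq:tr}
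\Tr_{K/F}(\theta^{-1}\OO)=\OO_F.
\end{equation}
For $\theta=\varpi$ this follows from $1/\varpi+1/\bar\varpi=1$, and for $\theta=1$ from the fact that $\zeta+\bar\zeta$ is a unit.

\begin{Lemma}\label{lem:herm}
A lattice $T$ of type $m$ is a free $\OO$-module of rank two. Its bilinear form is $\Tr_{K/\Q}((\varpi\bar\varpi)^kh)$, where $k\in\Z$ depends only on $(m,\theta)$, and $h$ is a hermitian form with these properties:
\begin{enumerate}[(i)]
\item $\theta h$ is a perfect $\OO$-valued pairing, and $h(x,x)\in\OO_F$ for all $x\in T$.
\item $h$ has signature $(1,1)$ at the given embedding of $F$ and is negative definite at the others.
\end{enumerate}
\end{Lemma}

\begin{proof}
The bilinear form is $\Tr_{K/\Q}H$ for a unique hermitian form $H$. Each embedding of $F$ contributes twice its signature, so $H$ satisfies (ii). Write the different of $K$ as $(\varpi^\delta)$. Then $\delta$ is odd for odd $p$ and even for $p=2$. We have $A_T\cong(\OO/\varpi)^l$ with $l\leq2$, so $\varpi^\delta H$ is integral and its determinant generates $(\varpi^l)$. As $\det H\in F$, the number $l$ is even. Hence $\varpi^{\delta-l/2}H$ is perfect.

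If $\theta=2$, take $h=H$; then $h(x,x)=\langle x,x\rangle/2\in\Z$. Otherwise rescale $H$ by a power of $\varpi\bar\varpi$ so that $\theta h$ is perfect. Then $h(x,x)\in F\cap\theta^{-1}\OO=\OO_F$.
\end{proof}

Identify the $\zeta$-eigenspace with $T\otimes_\OO\C$. Its positive lines form a disc $\D_T$. By (ii), the group $\Gamma=U(T,h)/\mu$ is a Fuchsian group on $\D_T$.

\subsection{Conductors}

By a \emph{line} in $T$ we mean a direct summand $L=\OO v$ with $h(v,v)>0$. Lines correspond to the $K$-rational points of $\D_T$. The \emph{conductor} of $L$ is the ideal $h(v,v)\OO_F$. Call a non-zero ideal $\ff\subset\OO_F$ \emph{admissible} if $m\notin\{5,8,16\}$ or $\pp\nmid\ff$.

For a basis $v,w$ of $T$, put $a=h(v,v)$, $b=\theta h(w,v)$ and $c=h(w,w)$. By Lemma~\ref{lem:herm}, the element $b\bar b-\theta\bar\theta ac$ is a special unit, so it equals $d$ up to a square.

\begin{Lemma}\label{lem:ex}
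The conductors of lines in $T$ are exactly the admissible ideals.
\end{Lemma}

\begin{proof}
The form $h$ is isotropic at a finite prime if and only if $d$ is a local norm there. This holds away from $\pp$. By the product formula, it holds at $\pp$ if and only if $[F:\Q]$ is odd, that is, $m\notin\{5,8,16\}$.

At an isotropic prime, choose a local basis with $a=0$. Then $b$ is a unit. The primitive vector $xv+w$ has norm $c+\Tr(\bar xb/\theta)$, which takes all integral values by (\ref{eq:tr}).

Suppose that $h$ is anisotropic at $\pp$. Then $\theta\bar\theta\pp$ is the local conductor. If $\pp$ divided $a$ for some local basis, then $b\bar b-\theta\bar\theta ac$ would be a local norm. So primitive local vectors have unit norm. Conversely, a quaternary quadratic form over $F_\pp$ represents every unit. A vector of unit norm is primitive, as one sees by writing it as a power of $\varpi$ times a primitive vector.

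Thus $f$ is primitively represented at all places if and only if $\ff$ is admissible. In that case the quadric $h(x,x)=f$ has an $F$-point by Hasse-Minkowski. It is a torsor under the simply connected group $SU(h)$, which is non-compact at one real place. By strong approximation \cite[Theorem~7.12]{PR}, its $F$-points are dense in its finite adelic points. Hence one of them is a primitive vector of $T$.
\end{proof}

By (\ref{eq:tr}), the norm induces a map $\OO/\theta\ff\to\OO_F/\theta\bar\theta\ff$. Let $G_\ff$ and $R_\ff$ be its fibres over $1$ and $d$. If $R_\ff$ is non-empty, it is a torsor under the group $G_\ff$. Put
\[
\psi(\ff)=N\ff\,\prod_{\qq\mid\ff}\Big(1-\frac{\chi(\qq)}{N\qq}\Big),
\]
where $\chi(\qq)=1,-1,0$ if $\qq$ is split, inert or ramified in $K$.

\begin{Lemma}\label{lem:G}
\begin{enumerate}[(i)]
\item If $T$ is not unimodular and $\pp\nmid\ff$, then $|G_\ff|=\psi(\ff)$. Otherwise $|G_\ff|=2\psi(\ff)$.
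\item $G_\ff$ is generated by the images of $\mu$ and of the elements $s/\bar s$, $s\in\hat\OO^\times$. For $\ff=(1)$, it is the image of $\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The orders of $(\OO/\theta\ff)^\times$ and $(\OO_F/\theta\bar\theta\ff)^\times$ have ratio $\psi(\ff)$. The norm has cokernel of order two if the local conductor divides $\theta\bar\theta\ff$, and is onto otherwise. This gives (i).

For (ii), we first lift each element of $G_\ff$ to a unit of norm one in $\hat\OO$. At a prime dividing $\ff$, this is possible by Hensel's lemma, (\ref{eq:tr}) and
\[
N_{K/F}(1+\theta fz)=1+\theta\bar\theta f\,\big(\Tr(z/\bar\theta)+fz\bar z\big).
\]
If $\pp\nmid\ff$, the component at $\pp$ is represented by $\pm1$ or, for $\theta=2$, by $1$ or $i$. This also settles $\ff=(1)$. By Hilbert~90, a local unit of norm one is $s/\bar s$ for a unit $s$, except that at $\pp$ a factor $\varpi/\bar\varpi=-\zeta$ may be needed. This factor lies in $\mu$.
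\end{proof}

Let $L=\OO v$ have conductor $\ff$, and complete $v$ to a basis $v,w$. After scaling by real units,
\begin{equation}\label{eq:norm}
a=f,\qquad b\bar b-\theta\bar\theta fc=d.
\end{equation}
We may still multiply $v$ and $w$ by elements of $\mu$, and add $xv$ to $w$. The latter adds $x\theta f$ to $b$. Hence $L$ has a well-defined invariant $[b]\in R_\ff/\mu$. Moreover $b$ is prime to $\theta\ff$, and
\begin{equation}\label{eq:glue}
w=\frac b{\theta f}\,v+w^\perp\quad\text{with } h(w^\perp,v)=0,\qquad T/(L+L^\perp)\cong\OO/\theta\ff.
\end{equation}

\begin{Proposition}\label{prop:lat}
\begin{enumerate}[(i)]
\item Up to $\OO$-linear isometry, $T$ is determined by $(m,\theta)$.
\item Two lines of conductor $\ff$ are $\Gamma$-equivalent if and only if they have the same invariant $[b]$.
\item The stabiliser in $\Gamma$ of such a line is isomorphic to $\{u\in\mu: u\equiv1\bmod\theta\ff\}$.
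\end{enumerate}
\end{Proposition}

\begin{proof}
If the invariants agree, we can choose bases satisfying (\ref{eq:norm}) with the same $b$. They have the same Gram matrix, which proves (ii). The argument applies equally to lines in two lattices with the same $(m,\theta)$. Both contain a line of conductor $(1)$ by Lemma~\ref{lem:ex}, and $R_{(1)}/\mu$ is a point by Lemma~\ref{lem:G}. This gives (i).

An element of the stabiliser has a unique representative which is $1$ on $L$ and some $u\in\mu$ on $L^\perp$. By (\ref{eq:glue}), such a map preserves $T$ if and only if $u\equiv1\bmod\theta\ff$.
\end{proof}

\subsection{Triangle groups}

The maps (\ref{eq:gen}) preserve $\D$ and are rotations through $2\pi/n$ and $\pi$. Their product has $\mathrm{tr}^2/\det=1$, so it has order three. Hence they do generate a triangle group of type $(2,3,n)$. In every row $\Delta\subset\PGL_2(K)$, so $\D\cap K$ is $\Delta$-stable.

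\begin{Lemma}\label{lem:tri}
\begin{enumerate}[(i)]
\item No Fuchsian group contains $\Delta$ properly.
\item If $g\in\PGL_2(\C)$ conjugates a subgroup of finite index of $\Delta$ into $\PGL_2(K)$, then $g\in\PGL_2(K)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By the area formula, a Fuchsian group with a period at least $n\geq7$ has coarea at least $2\pi(1/6-1/n)$. One with a cusp and a period at least $q$ has coarea at least $2\pi(1/2-1/q)$. As $\Delta$ attains the relevant bound, (i) follows. For (ii), let $\tau\in\Aut(\C/K)$. Then $g^{-1}\tau(g)$ centralises a non-elementary group, so it is trivial.
\end{proof}

For finite $n$, regard $\PP^1=\D/\Delta$ as an orbifold. A map from a compact Riemann surface to $\PP^1$ is an orbifold covering if each ramification index divides the order of the image point. The quotients are then the orders upstairs. The next lemma is a version of Elkies' method \cite{El} for finding CM points.

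\begin{Lemma}\label{lem:cover}
Take two rows, possibly equal, with the same $m\geq5$ and exceptional sets $\Sigma_1,\Sigma_2$. Let $\varphi_1,\varphi_2:C\to\PP^1$ be coverings of the respective orbifolds which induce the same orders on $C$. Then $\varphi_1^{-1}(\Sigma_1)=\varphi_2^{-1}(\Sigma_2)$.
\end{Lemma}

\begin{proof}
Both discs are universal covers of the orbifold $C$. An isomorphism between them over $C$ conjugates subgroups of finite index of the two triangle groups. By Lemma~\ref{lem:tri}(ii), it is defined over $K$.
\end{proof}

\section{The classification result}\label{s:class}

\subsection{The families}\label{s:fam}

Define $\eta$ on $X_\lambda$ by letting it multiply $(x,y,t)$ by the following scalars:
$$
\begin{array}{c|c|c|c|c}
\hline
3\text a,\ 3\text b & 7\text a,\ 11\text a & 9\text a & 9\text b & \text{all other rows}\\
\hline
(\zeta,1,1) & (1,1,\zeta) & (\zeta^4,\zeta^6,\zeta^3) & (\zeta,\zeta^6,\zeta^6) & (\zeta^2,\zeta^3,\zeta^2)\\
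\hline
\end{array}
$$
Then $\eta$ has order $m$ and multiplies $\omega=dx\wedge dt/y$ by $\zeta$.

Call $\lambda$ \emph{degenerate} if $\lambda^3=1$ in row 4a, or $\lambda=\pm2$ in any other row. Let $B\subset\C$ be the set of remaining parameters. Over $B$ the reducible fibres have constant type, so the $X_\lambda$ form a smooth family. Tate's algorithm gives these fibres, and the new fibres at a degenerate parameter:
$$
\begin{array}{c|c|c||c|c|c}
\hline
\text{row} & \lambda\in B & \text{new} & \text{row} & \lambda\in B & \text{new}\\
\hline\hline
3\text a & 2\,II^* & IV & 7\text b & I_0^*,\ IV & I_7^*\\
3\text b & 2\,IV^*,\ 2\,IV & IV^* & 8 & I_0^*,\ II^* & I_4^*\\
4\text a & 2\,II^* & 2\,I_2 & 9\text a & II^* & 3\,IV\\
4\text b & I_4^*,\ II^* & I_6^* & 9\text b & IV,\ IV^* & 3\,IV\\
5 & I_0^*,\ IV^* & I_5^* & 11\text a & \text{none} & I_{11}\\
7\text a & II^* & I_7 & 16 & I_0^* & I_8^*\\
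\hline
\end{array}
$$
A new fibre $I_k^*$ replaces the one at $t=0$, and in row 3b the new fibre replaces the two of type $IV$.

Rows 5 and 7b also have three $\eta$-invariant sections $(et,t^4)$ and $(et,t^5)$ respectively, where $e^3+\lambda e^2+e=0$. They have sum zero and equal positive height ($5/3$ resp.\ $7/3$), so they span rank two. For $\lambda\in B$, let $S\subset\NS(X_\lambda)$ be generated by the zero section, the fibre components and, in these two rows, the three sections. In every row $S$ has rank $22-2\phi(m)$.

The automorphism $\eta$ is trivial on $S$. For odd $m$, the symmetry groups of the Dynkin diagrams involved have order prime to $m$. For even $m$, the components which might be permuted are distinguished by the invariant function $x/t$ on $I_0^*$ and $x/t^3$ on $I_4^*$.

For degenerate $\lambda$, the fibres alone give $\rho(X_\lambda)>22-2\phi(m)$. Hence $T(X_\lambda)$ has rank $\phi(m)$.

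The points of $\JJ(\D)$ outside $J(B)$ will also be called degenerate. They are $\infty$ for finite $n$, the point $4$ for $J=\lambda^2$, and the point $1$ in row 4a. \emph{All of them are elliptic points and belong to $\Sigma$.} Indeed, for finite $n$ we have $\JJ(0)=\infty$. In rows 3a, 3b, 4a, 4b the points in question are the images of $(1+\sqrt{-3})/2$, $(3+\sqrt{-3})/6$, $i$ and $(1+i)/2$. In rows 9a, 9b the point $4$ comes from an element of order three. Its eigenvalues have sum and ratio in $K$, so its fixed points lie in $K$.

\subsection{Periods}

For $\lambda\in B$, let $T_\lambda=S^\perp\subset H^2(X_\lambda,\Z)$. On the universal cover $\tilde B$ we identify all $T_\lambda$ with one lattice $T$. Let $\wp=[\omega]$ be the period map on $\tilde B$.

\begin{Lemma}\label{lem:schwarz}
The lattice $T$ is of type $m$. Locally, $\wp:\tilde B\to\D_T$ is a M\"obius transform of a branch of $\JJ^{-1}\circ J$.
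\end{Lemma}

\begin{proof}
In row 4a we use the Shioda-Inose structure, as in \cite[\S3.1, \S4]{Sch}. It gives a Hodge isometry $T(X_\lambda)\cong T(E\times E')$ with $j(E)=1728$ and $j(E')=1728\lambda^3$. For all but countably many $\lambda$, this identifies $T$ with $H^1(E)\otimes H^1(E')$. Here $\eta$ acts through $E$, and the period point is that of $E'$. There are only countably many identifications of the underlying lattices, so the identity theorem gives the claim.

In the other rows, put $Q(u)=u^2+\lambda u+1$. We exhibit a dominant rational map $C_\lambda\times D\dashrightarrow X_\lambda$, where $D$ is a fixed curve and $C_\lambda$ is a finite cover of the $u$-line, such that $\omega$ pulls back to
\[
u^{-\alpha}Q(u)^{-\beta}du\wedge\omega_D.
\]
If $J=j_\lambda$, consider the surface $Y^2=uQ(u)+r^n$. It is $X_\lambda$ for odd $n$. For even $n$ it covers $X_\lambda$ through $t=r^2$, $x=r^2u$, $y=r^3Y$. Dividing $r$ by $(uQ)^{1/n}$ and $Y$ by $(uQ)^{1/2}$ gives the product, with $\alpha=\beta=1/2-1/n$.

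For an equation $y^2=x^3+A(t)$ or $y^2=x^3+A(t)x$, adjoin $A^{1/6}$ resp.\ $A^{1/4}$. The first factor of $\omega$ becomes $A^{-1/6}dt$ resp.\ $A^{-1/4}dt$. This handles rows 3a, 3b with $u=t$ and rows 9a, 9b with $u=t^3$. In row 4b, the parameter $u=x/t^3$ gives the second fibration $y^2=x^3+u^3Q(u)x$ of \cite[\S3.2]{Sch}. The exponents are:
$$
\begin{array}{c||c|c|c|c|c}
\hline
\text{row} & 3\text a & 3\text b & 4\text b & 9\text a & 9\text b\\
\hline
(\alpha,\beta) & (5/6,1/6) & (2/3,1/3) & (3/4,1/4) & (13/18,1/6) & (7/9,1/6)\\
\hline
\end{array}
$$
In these five rows $1-\alpha-\beta=1/n$ and $1-2\beta=2/q$.

After resolution, the rational map is onto on rational $H_2$, and the exceptional curves have period zero. So near a general $\lambda$, the periods of $\omega$ span the same space of functions as those of $u^{-\alpha}Q^{-\beta}du$. Put $\lambda=-(1+\gamma)/\sqrt\gamma$. Up to a common factor, we obtain the Euler integrals of
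\[
u^{-\alpha}(u-1)^{-\beta}(u-\gamma)^{-\beta}du.
\]
None of $\alpha,\beta,\alpha+2\beta$ is an integer. Hence these integrals span the two-dimensional solution space of a hypergeometric equation. Its exponent differences are $1-\alpha-\beta$ at $\gamma=0,\infty$ and $1-2\beta$ at $\gamma=1$.

In particular, the $\zeta$-eigenspace of $\eta^*$ has dimension at least two. By comparing ranks, $T=\ker\Phi_m(\eta^*)$. As $\eta$ is trivial on $T^\perp$, it is trivial on $A_T$. So $T$ is of type $m$.

Finally, $j_\lambda$ is the Legendre $j$-invariant of $\gamma$, and $\lambda^2=(1+\gamma)^2/\gamma$. In both cases $\JJ^{-1}\circ J$ is locally injective in $\gamma$ away from $0,1,\infty$. Its exponents there are $(2/n,2/n,2/n)$ resp.\ $(1/n,2/q,1/n)$. These agree with the exponent differences above, so $\JJ^{-1}\circ J$ and $\wp$ have the same Schwarzian derivative.
\end{proof}

If $J(\lambda)=J(\lambda')$ with $\lambda,\lambda'\in B$, then $(X_\lambda,\eta)\cong(X_{\lambda'},\eta)$. For $J=\lambda^2$ or $\lambda^3$, it suffices to scale $x,y,t$ by roots of unity. For $J=j_\lambda$, an affine substitution in $u$ (which is $x$ or $x/t$) takes one cubic $uQ(u)$ to a multiple of the other, and we then rescale $y$ and $t$.

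\begin{Proposition}\label{prop:per}
There is a coordinate on $\PP(T\otimes_\OO K)$, defined over $K$, in which
\[
\D_T=\D,\qquad \Gamma=\Delta,\qquad \JJ\circ\wp=J.
\]
The monodromy of the family has finite index in $\Delta$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:schwarz} and analytic continuation, there is a complex coordinate in which $\JJ\circ\wp=J$. Away from the three vertex values, $J$ is a finite unramified covering. Hence the image of $\wp$ contains all non-elliptic points of $\D$, and the monodromy is a subgroup of finite index in $\Delta$.

Let $g\in\Delta$. For non-elliptic $z\in\D$, the points $z$ and $gz$ are periods of two members with the same $J$. These are equivariantly isomorphic, so $gz\in\Gamma z$. Since $\Gamma$ is countable, $g\in\Gamma$.

Thus the disc $\D_T$ is $\Delta$-stable, and its boundary contains the limit set $\partial\D$. As it meets $\D$, it equals $\D$. Lemma~\ref{lem:tri}(i) gives $\Gamma=\Delta$, and Lemma~\ref{lem:tri}(ii) shows that the coordinate is defined over $K$.
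\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

We begin with (ii). The degenerate parameters were treated in \ref{s:fam}, so let $\lambda\in B$. A class $x\in T_\lambda$ is algebraic if and only if $h(\omega,x)=0$. There is a non-zero such class if and only if the period point is $K$-rational. By Proposition~\ref{prop:per}, this means $J(\lambda)\in\Sigma$. In that case $T(X_\lambda)$ is the corresponding line, of rank $\phi(m)$. Otherwise $T(X_\lambda)=T_\lambda$ and $S$ has finite index in $\NS(X_\lambda)$, so $\eta$ is trivial on $\NS(X_\lambda)$.

One direction of (iii) was shown above. Conversely, an isomorphism induces a Hodge isometry $T_\lambda\cong T_{\lambda'}$. It is $\OO$-linear, because a Hodge endomorphism of a transcendental lattice is determined by its action on $\omega$. So the periods are $\Gamma$-equivalent, and $J(\lambda)=J(\lambda')$.

For (i), we first list the pairs $(m,\theta)$ in the table. In the rows with letter a, $S$ is a sum of $U$ and copies of $E_8$, so $T$ is unimodular. A row with letter b has a different triangle group from its partner, so its lattice is not unimodular by Propositions~\ref{prop:lat}(i) and \ref{prop:per}. For $m=5,8,16$ the signature excludes unimodular lattices. Hence all pairs occur except $(11,1)$.

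Apart from this case, Proposition~\ref{prop:lat}(i) identifies $T(X)$ with the lattice $T$ of one row. The period $z$ of $X$ is not $K$-rational. So $\JJ(z)\notin\Sigma$, and $\JJ(z)=J(\lambda)$ for some $\lambda\in B$. Thus $T(X)$ and $T(X_\lambda)$ are Hodge isometric. The group $A_T$ needs at most $\rho(X)-2$ generators. Under this condition the primitive embedding of $T$ in the K3 lattice is unique \cite[Theorem~1.14.4]{N}. The isometry therefore extends to $H^2$, and $X\cong X_\lambda$ by the Torelli theorem.

If $(m,\theta)=(11,1)$, then $\NS(X)$ has rank two and discriminant group $(\Z/11)^2$. Hence it is $U(11)$, and $X$ has a genus one fibration. The Jacobian $Y$ is a K3 surface, and $T(X)$ is a Hodge sublattice of finite index in $T(Y)$ (see \cite[Chapter~11]{Hu}). So $\NS(Y)=U$. As $\eta$ is trivial on $A_{T(X)}$, it preserves the overlattice $T(Y)$. This is a unimodular lattice of type $11$, and the previous paragraph places $Y$ in row 11a. \qed

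\section{Arithmetic aspects}\label{s:arith}

\subsection{The Galois action}

By Lemma~\ref{lem:ex} and Proposition~\ref{prop:per}, $\Sigma$ is the disjoint union of non-empty sets $\Sigma_\ff$ indexed by the admissible ideals. Here $\Sigma_\ff$ consists of the classes of lines of conductor $\ff$. Let $\kappa(\ff)$ be the index of the image of $\mu$ in $G_\ff$.

\begin{Theorem}\label{thm:gal}
Each $\Sigma_\ff$ consists of $\kappa(\ff)$ algebraic points, which form one orbit under $\Aut(\C/K)$. For every $\tau\in\Aut(\C)$ we have $\tau(\Sigma_\ff)=\Sigma_{\tau(\ff)}$. Hence a point of $\Sigma_\ff$ has degree over $\Q$ equal to $\kappa(\ff)$ times the number of conjugates of $\ff$.
\end{Theorem}

We use Rizov's main theorem of complex multiplication \cite{Ri} (see also \cite{Va}). Let $Y$ be a K3 surface such that $T(Y)_\Q$ is one-dimensional over $K$, where $K$ acts by Hodge endomorphisms and tautologically on $H^{2,0}$. Let $\tau\in\Aut(\C/K)$, and let $s$ be a finite id\`ele with Artin symbol $\tau|_{K^{\rm ab}}$. Then there is a Hodge isometry $g:T(Y)_\Q\to T(Y^\tau)_\Q$ such that the canonical map $\tau_*$ on $H^2_{\text{\'et}}(\,\cdot\,,\hat\Z(1))$ satisfies
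\begin{equation}\label{eq:CM}
\tau_*=g\circ(s/\bar s)\qquad\text{on } T(Y)\otimes\hat\Z.
\end{equation}
The normalisation of the Artin symbol will not matter.

\begin{proof}[Proof of Theorem~\ref{thm:gal}]
Suppose first that $\Sigma_\ff$ contains a degenerate point. This point is elliptic. By Proposition~\ref{prop:lat}(iii), $\theta\ff$ divides $1-u$ for some $u\in\mu$ of prime order. This leaves three cases:
\[
\ff=(1);\qquad \ff=(2),\ \theta=1;\qquad \ff=\pp,\ m=9.
\]
In the last two, $G_\ff$ has order $m$ resp.\ $6$ and is generated by $-\zeta$. So always $\kappa(\ff)=1$. By Proposition~\ref{prop:lat}(ii), $\Sigma_\ff$ is the single degenerate point. It is rational and $\ff$ is Galois stable, as required.

Otherwise take $\lambda\in B$ with $J(\lambda)\in\Sigma_\ff$. Then $L=T(X_\lambda)$ is a line of conductor $\ff$ in $T_\lambda$. For $\tau\in\Aut(\C)$ with $\tau(\zeta)=\zeta^k$, we have $(X_\lambda,\eta)^\tau=(X_{\tau\lambda},\eta^k)$. Hence $\tau_*$ is a $\tau$-semilinear isometry $T_\lambda\otimes\hat\Z\to T_{\tau\lambda}\otimes\hat\Z$. Put $L'=T(X_{\tau\lambda})$. As $\tau_*$ respects divisor classes, it maps $L^\perp$ onto $L'^\perp$ and $L\otimes\hat\Z$ onto $L'\otimes\hat\Z$. By (\ref{eq:glue}), $L'$ has conductor $\tau(\ff)$.

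Now let $\tau$ fix $K$. Since $K$ has class number one, we can take $s\in\hat\OO^\times$ in (\ref{eq:CM}), and every such $s$ occurs. Then $g(L)=L'$. Let $v,w$ satisfy (\ref{eq:norm}), and choose $b'\in\OO$ with $b'\equiv bs/\bar s\bmod\theta\ff$. Applying $\tau_*$ to (\ref{eq:glue}), we see that the rational vectors
\[
g(v),\qquad \frac{b'}{\theta f}\,g(v)+\tau_*(w^\perp)
\]
form a basis of $T_{\tau\lambda}$, again satisfying (\ref{eq:norm}). So $\tau$ multiplies the invariant $[b]$ by $s/\bar s$.

By Lemma~\ref{lem:G}(ii), the orbit of $J(\lambda)$ maps onto $R_\ff/\mu$. By Proposition~\ref{prop:lat}(ii), $\Sigma_\ff$ injects into this set. Hence $\Sigma_\ff$ is one orbit of $\kappa(\ff)$ points, and these are algebraic because the orbit is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Q}}

Suppose that $\Sigma_\ff$ contains a rational point. By Theorem~\ref{thm:gal}, this is its only point, $|G_\ff|\leq|\mu|$, and $\ff$ is Galois stable. Thus $\ff=M\pp^e$ with an integer $M$ prime to $p$. The function $\psi$ is multiplicative, with $\psi(\pp^e)=p^e$. For primes $\ell\neq p$ and $k\geq1$,
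\[
\psi(\ell)\geq(\ell-1)^{[F:\Q]},\qquad \psi(\ell^{k+1})=\ell^{[F:\Q]}\psi(\ell^k).
\]
The inequality leaves the following primes as possible divisors of $M$:
$$
\begin{array}{c||c|c|c|c|c|c|c|c}
\hline
m & 3&4&5&7&8&9&11&16\\
\hline
|\mu| & 6&4&10&14&8&18&22&16\\
\ell & 2,5,7 & 3,5 & 2,3 & 2,3 & 3 & 2 & 2 & 3\\
\psi(\ell) & 3,6,6 & 4,4 & 5,10 & 7,28 & 8 & 9 & 33 & 80\\
\hline
\end{array}
$$
By Lemma~\ref{lem:G}(i), only these admissible ideals remain:
$$
\begin{array}{c|l||c|l}
\hline
3\text a & 1,2,3 & 7\text a,\ 7\text b & 1,2,\pp\\
3\text b & 1,2,3,4,5,7 & 8 & 1,3\\
4\text a & 1,2 & 9\text a,\ 9\text b & 1,2,\pp,\pp^2\\
4\text b & 1,2,3,5 & 11\text a & 1,\pp\\
5 & 1,2,3 & 16 & 1\\
\hline
\end{array}
$$
Each row has as many ideals here as values in Theorem~\ref{thm:Q}. \emph{It therefore suffices to show that the listed values lie in $\Sigma$.}

We know this for the degenerate points. In rows 3b, 5, 7b, 9b we have $\theta=1$, so a line of conductor $(2)$ has stabiliser of order two. This accounts for the values $0$ and $1728$. We treat the others in turn.

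\subsubsection*{The cases $m=3,4$}

In row 3a, $\JJ=4-j/432$, and in row 4a, $\JJ=j/1728$. The singular moduli $54000$, $-12288000$ and $66^3$, of discriminants $-12$, $-27$ and $-16$, give the listed values.

For rows 4b and 3b, use the Hauptmodul $r$ of $\Gamma_0(2)$ resp.\ $\Gamma_0(3)$ with
\[
j=64(4r+1)^3/r\qquad\text{resp.}\qquad j=27(r+1)(9r+1)^3/r.
\]
The Fricke involution is $r\mapsto1/r$ and the elliptic point is $r=-1$, so $\JJ=2-r-1/r$. At the following values of $r$, the function $j$ takes a classical singular modulus of class number at most two:
$$
\begin{array}{c|c|c||c|c|c}
\hline
r\ (\text{row 4b}) & \text{disc.} & \JJ & r\ (\text{row 3b}) & \text{disc.} & \JJ\\
\hline
8 & -16 & -49/8 & -9 & -27 & (10/3)^2\\
-(2+\sqrt3)^4 & -36 & 14^2 & (2+\sqrt3)^3 & -48 & -50\\
-(2+\sqrt5)^8 & -100 & 322^2 & -(2+\sqrt5)^4 & -75 & 18^2\\
 & & & -(55+12\sqrt{21})^2 & -147 & 110^2\\
\hline
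\end{array}
$$
All these discriminants belong to orders in the respective field $K$.

\subsubsection*{The cases $m=5,8$}

By the proof of Theorem~\ref{thm}(ii), it is enough to find a section which is not $\eta$-invariant. Expanding both sides shows that
\[
y^2=x^3+188\,tx^2+98^2\,t^2x-96\,t^7
\]
has the section
\[
x=t^2(t^2+10t+49),\qquad y=t^2(t^4+15t^3+111t^2+399t+686).
\]
After rescaling, this surface is in row 8 with $\lambda=94/49$, and $j_\lambda=-1633^3/(3\cdot7^8)$. Likewise
\[
y^2=x^3+75\,tx^2+1440\,t^2x+180^4\,t^8
\]
has the section $x=180t^2-15t+1$, $y=180^2t^4+90t^2+15t+1$. This surface is in row 5 with $\lambda^2=125/32$, and $j_\lambda=-29^3/12$. Neither section satisfies $x(\zeta^2t)=\zeta^2x(t)$.

\subsubsection*{The cases $m=7,9$}

We apply Lemma~\ref{lem:cover} to the rows a and b, with $C=\PP^1$. For $m=7$, take
\begin{align*}
\varphi_1&=\frac{(r^2+13r+49)(r^2+5r+1)^3}{r}=1728+\frac{(r^4+14r^3+63r^2+70r-7)^2}{r},\\
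\varphi_2&=\frac{2^8\,7^2(r^2+13r+49)}{r^2}=1728+\frac{64(13r+98)^2}{r^2}.
\end{align*}
Both maps induce order $7$ at $r=0$, order $3$ at the roots of $r^2+13r+49$, and order $1$ elsewhere. For $m=9$, take
\begin{align*}
\varphi_1&=-\frac{(r^2+18r-27)^2}{432\,r}=4-\frac{(r+27)(r+3)^3}{432\,r},\\
\varphi_2&=\frac{4(r+54)^2}{r^2}=4+\frac{432(r+27)}{r^2}.
\end{align*}
Both maps induce orders $9,3,3$ at $r=0,-27,\infty$, and order $1$ elsewhere. Read the next table from the top. In each line one of the two values is already known to be exceptional, so the other one is too.
$$
\begin{array}{c|c|c|c}
\hline
m & r & \varphi_1 & \varphi_2\\
\hline\hline
7 & \infty & \infty & 2^8\,7^2\\
 & -49/13 & 7^2\,615^3/13^7 & 2^8\,7^2\\
 & -98/13 & -10209^3/(2\cdot13^7) & 1728\\
\hline
9 & -3 & 4 & 34^2\\
 & 27/8 & -107^2/2^{13} & 34^2\\
 & -54 & 71^2/2^5 & 0\\
\hline
\end{array}
$$

\subsubsection*{The case $m=11$}

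Consider the modular curve $X_0(11)$ as an elliptic curve with origin at the cusp $i\infty$. Let $P$ be the other cusp. The map $j$ is a covering of the orbifold of type $(2,3,11)$. It induces order $11$ at the origin and order $1$ elsewhere. Applying Lemma~\ref{lem:cover} to $j$ and $j\circ[-1]$, we get $j(-P)\in\Sigma$.

To identify this value, we recall some classical facts (see \cite{BK}). The real locus of $X_0(11)$ is connected. The rational points are the five multiples of $P$, and the three non-cuspidal ones have $j=-121$, $-2^{15}$ and $-11\cdot131^3$.

The real locus consists of the images of the half lines $\mathrm{Re}\,z=0$ and $\mathrm{Re}\,z=1/2$, both joining the origin to $P$. On the first, $j\geq1728$. So the second contains $-P,-2P,-3P$, in this order as $\mathrm{Im}\,z$ decreases. The Fricke involution reverses both arcs. It therefore fixes $-2P$ and exchanges $-P$ with $-3P$. Its fixed point on the second arc is $1/2+i/(2\sqrt{11})$, where $j=-2^{15}$. Thus $-P$ is represented by $1/2+iy$ with $11y>\sqrt{11}/2$, and
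\[
j(-3P)=j(1/2+11iy)<j\big((1+i\sqrt{11})/2\big)=-2^{15}.
\]
Hence $j(-3P)=-11\cdot131^3$ and $j(-P)=-121$. This completes the proof of Theorem~\ref{thm:Q}. \qed

\subsection{Proof of Corollary~\ref{cor}}

The lists for rows 4a, 4b and 16 follow directly from Theorems~\ref{thm} and \ref{thm:Q}. For row 8, note that for real $\lambda$ the function $j_\lambda$ is negative only when $3<\lambda^2<4$, and there it is monotone in $\lambda^2$. So the only real solutions of $j_\lambda=-1633^3/(3\cdot7^8)$ are $\pm94/49$.

Now let $m=16$ and let $\ff\neq(1)$ be admissible. Then $\kappa(\ff)=\psi(\ff)/16$, and $\ff$ has one, two or four conjugates. In the first case $\ff$ is generated by an odd integer, so $\psi(\ff)\geq80$. In the second case $\ff$ comes from $\Z[\sqrt2]$, whose odd primes have norm at least $7$, so $\psi(\ff)\geq36$. In all three cases Theorem~\ref{thm:gal} gives degree at least four. A prime above $17$ has $\psi=16$ and gives degree exactly four. \qed

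\begin{Remark}\label{rem}
Corollary~14(ii) of \cite{Sch} (arXiv version) asserts that in row 4b, for $\lambda\neq\pm2$, one has $\rho=20$ exactly when the curve $w^2=uQ(u)$ has CM in $\Q(i)$. This fails in both directions. At $\lambda=0$ the curve has $j=1728$, but $\rho=18$, as is also shown in \cite[\S3.2]{Sch}. At $\lambda=14$ we have $\rho=20$, but $j_\lambda=4\cdot193^3/3$ is not integral. The cause is that the isotrivial fibration is trivialised by $v^4=u^3Q(u)$, whereas the argument there uses $v^4=uQ(u)$. The list of families in \cite[Theorem~1]{Sch} is not affected.
\end{Remark}

\subsection{Positive characteristic}

Let $k$ be an algebraically closed field of characteristic $\ell\nmid6m$, and fix a place of $\bar\Q$ with values in $k$. Our equations define K3 surfaces over $k$ with the same reducible fibres as in \ref{s:fam}. In the spirit of Deuring's lifting theorem, all jumps of the Picard number come from characteristic zero.

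\begin{Theorem}
Let $\lambda\in k$. Then $\rho(X_\lambda)=22-2\phi(m)$, unless $\lambda$ is the reduction of some $\tilde\lambda\in\bar\Q$ with $J(\tilde\lambda)\in\Sigma$. In the latter case, $\rho(X_\lambda)=22$ if $-1$ is a power of $\ell$ modulo $m$, and $\rho(X_\lambda)=22-\phi(m)$ otherwise.
\end{Theorem}

\begin{proof}
Suppose that $\tilde\lambda$ exists. If $\lambda$ is degenerate, it always does, and we take it degenerate too. By specialisation, $\rho(X_\lambda)\geq22-\phi(m)$. For such a surface, with an automorphism acting on the $2$-form with order $m>2$, Jang \cite[Corollary~4.3]{Ja} shows the following: it is supersingular (so $\rho=22$) if $-1$ is a power of $\ell$ modulo $m$, and it has finite height (so $\rho<22$) otherwise. On the orthogonal complement of $\NS(X_{\tilde\lambda})$, the characteristic polynomial of $\eta^*$ is the irreducible polynomial $\Phi_m$. Hence $\rho<22$ forces $\rho=22-\phi(m)$.

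It remains to lift a non-degenerate $\lambda$ with $\rho(X_\lambda)>22-2\phi(m)$. Let $W$ be the ring of Witt vectors of $k$. Over $W$, the base $B$ is the complement of disjoint sections in $\PP^1$. By tame specialisation \cite[\S8.17]{Ka}, the lisse $\Q_p$-sheaf $S^\perp$ has the same geometric monodromy in characteristics $0$ and $\ell$. By Proposition~\ref{prop:per}, no subgroup of finite index fixes a non-zero vector of $T$, and hence none of $T\otimes\Q_p$. Divisor classes have finite orbits, so the geometric generic member in characteristic $\ell$ has $\rho=22-2\phi(m)$.

Choose a line bundle on $X_\lambda$ whose class is not in $S_\Q$, and a lift $\lambda_0\in W$ of $\lambda$. In the family $X_{\lambda_0+s}$ over $W[[s]]$, the locus to which the bundle extends is cut out by one non-unit $\Psi\in W[[s]]$ (Deligne \cite[\S1]{De}). If $\ell$ divided $\Psi$, the bundle would extend over $k[[s]]$, contrary to the previous paragraph. By Weierstrass preparation, $\Psi$ therefore has a zero $s_0$ in the maximal ideal of a finite extension of $W$. The parameter $\lambda_0+s_0$ reduces to $\lambda$ and is exceptional in characteristic zero. By Theorem~\ref{thm:gal} it is algebraic and all its conjugates are exceptional, so the choice of place is irrelevant.
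\end{proof}

\end{document}
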